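\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\D{{\mathcal D}}
\def\T{{\mathcal T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title[Free quotients in arbitrary dimension]{Sharp thresholds for free quotients of fundamental groups of divisor complements in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a smooth simply connected projective variety, and let $\D$ be a divisor whose components have classes in a fixed finite set $\Delta$. Suppose that $\pi_1(V\setminus\D)$ maps onto a free group of rank $r$ and that no meridian is killed. We show that, apart from finitely many isotopy classes, $\D$ is composed of at most $4$, $3$, $2$, $2$ or $1$ pencils with classes in $\Delta$, according as $r=2,3,4,5$ or $r\ge6$. Nothing is assumed about singularities or multiplicities. For large $\Delta$, each bound is attained on every $V$ whose dimension allows it.
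\end{abstract}

\maketitle

\section{Preface}

This paper concerns surjections $\pi_1(V\setminus\D)\to F_r$ onto non-abelian free groups. Here $V$ is a smooth simply connected complex projective variety of dimension at least $2$, and $\D$ is a reduced divisor whose irreducible components have classes in a fixed finite set $\Delta\subset\NS(V)$.

Cogolludo and Libgober \cite{CL} treated surfaces, with $\Delta$ saturated, under two assumptions. Their condition (*) says that different components meet in ordinary multiple points. Their condition (**) says that meridians go to conjugates of the $r+1$ standard generators of $F_r$. They found two thresholds. For $r>M_2(V,\Delta)$ the curve $\D$ is a union of members of a pencil with class in $\Delta$. For $r>M_1(V,\Delta)$ the same holds with finitely many exceptions, and $M_1(V,\Delta)\le9$. On $\PP^2$ they obtained $M_1\le5$. Suluyer \cite{Su} made this last bound explicit, and Libgober \cite{Li} proved bounds of the same kind on scrolls. Both assume that the base points are transversal.

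We remove the two assumptions, lower $9$ to the optimal value $5$, and allow $V$ to have any dimension. Our main point is that the ranks $2\le r\le5$, below this threshold, also constrain $\D$. One pencil no longer suffices, but four always do, whatever $V$ and $\Delta$ are. We find the exact number for each $r$.

By a \emph{pencil} we mean a one-dimensional linear system without fixed components, or a rational function defining it. It is \emph{primitive} if its general member is irreducible.

\begin{dfn}
The divisor $\D$ is \emph{composed of $n$ pencils from $\Delta$} if there are pencils $\psi_1,\dots,\psi_n$ with classes in $\Delta$ such that the map
$$(\psi_1,\dots,\psi_n)\colon V\dashrightarrow(\PP^1)^n$$
is dominant and no component of $\D$ dominates $(\PP^1)^n$.
\end{dfn}

We call a surjection $\pi_1(V\setminus\D)\to F_r$ \emph{non-degenerate} if it kills no meridian. Condition (**) implies this. Any surjection becomes non-degenerate once the components whose meridians it kills are dropped from $\D$. Define $n(r)$ by
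$$
\begin{array}{c|ccccc}
r&2&3&4&5&\ge6\\ \hline
n(r)&4&3&2&2&1
\end{array}
$$

\begin{theorem}\label{main}
There is a constant $d_0(V,\Delta)$ with the following property. Let $\D$ be a reduced divisor with classes of components in $\Delta$ and with $\deg\D>d_0$. If $\pi_1(V\setminus\D)$ has a non-degenerate surjection onto $F_r$, $r\ge2$, then $\D$ is composed of at most $n(r)$ pencils from $\Delta$. For $r\ge6$ it is the union of the supports of some members of one pencil with class in $\Delta$.

The excluded divisors form finitely many isotopy classes, and there is a constant $M_2(V,\Delta)$ such that for $r>M_2(V,\Delta)$ none need be excluded.
\end{theorem}

None of the numbers $n(r)$ can be lowered.

\begin{theorem}\label{sharp}
Let $2\le r\le5$ and $\dim V\ge n(r)$. There are a finite set $\Delta_0\subset\NS(V)$ and reduced divisors $\D_N$, $N\ge1$, such that:
\begin{enumerate}[{\rm (i)}]
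\item the components of $\D_N$ have classes in $\Delta_0$, and their number tends to infinity;
\item $\pi_1(V\setminus\D_N)$ has a non-degenerate surjection onto $F_r$;
\item for every finite $\Delta$ and all large $N$, the divisor $\D_N$ is not composed of fewer than $n(r)$ pencils from $\Delta$.
\end{enumerate}
\end{theorem}

Let $M_1^{(n)}(V,\Delta)$ be the least $M\ge1$ such that the divisors with components in $\Delta$ and a non-degenerate free quotient of rank $r>M$ are composed of at most $n$ pencils from $\Delta$, apart from finitely many isotopy classes. For $n=1$ this is the threshold $M_1$ with (*) and (**) removed. The two theorems give the following.

\begin{cor}
One has
$$M_1^{(1)}\le5,\qquad M_1^{(2)}\le3,\qquad M_1^{(3)}\le2,\qquad M_1^{(4)}=1.$$
The bound on $M_1^{(n)}$ is an equality whenever $\dim V>n$ and $\Delta$ is large enough.
\end{cor}

As in \cite{CL}, the group-theoretic statement comes from one about pencils. A \emph{$\Delta$-member} of a pencil is a member whose irreducible components all have classes in $\Delta$. Their multiplicities are arbitrary.

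\begin{theorem}\label{pencilsmain}
There is a constant $d_1(V,\Delta)$ with the following property. Let $f$ be a primitive pencil of degree greater than $d_1$ with $r+1\ge3$ given $\Delta$-members. Then $r\le5$, and $f$ is algebraic over a field $\CC(\psi_1,\dots,\psi_n)$ with $n\le n(r)$. The $\psi_i$ are algebraically independent, and each is the ratio of the equations of two linearly equivalent components of the given members.
\end{theorem}

The closest earlier result in higher dimension concerns hyperplanes. Pereira and Yuzvinsky \cite{PY} proved that a primitive pencil on a projective space with three (resp.\ four) members that are unions of hyperplanes is a linear pull-back from $\PP^4$ (resp.\ $\PP^2$). Five such members occur only in pencils of hyperplanes \cite{Yu}. Theorem \ref{sharp} shows that the last two statements do not carry over to components of higher degree. For three coprime products of forms of degree at most $\kappa$ with sum zero, Garg, Oliveira and Sengupta \cite{GOS} bound the rank of the set of factors by a function of $\kappa$. Our bound concerns the number of functions on which the pencil depends, and it is independent of $\kappa$.

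The proof has three steps. A Hermitian inequality shows that at most $n(r)$ components can cross transversally at a typical base point. A count shows that atypical points are rare. Finally, the components of a sequence of pencils are sorted into algebraic families, and the logarithmic derivative argument of Mason and Stothers shows that these families govern the pencils. For $r\ge6$ the first two steps are replaced by an Euler characteristic estimate of the kind used in \cite{Vi,LY,CL}. The first step borrows the idea of putting vectors in isotropic position \cite{Fo}. Compare its use for Sylvester--Gallai configurations, in the form of matrix scaling \cite{DSW}, and for arrangements \cite{dBP}.

We do not obtain explicit values of $d_0$, $d_1$ or $M_2$, and we do not classify the pencils that occur for $2\le r\le5$. Theorems \ref{main} and \ref{pencilsmain} are proved in Section \ref{proofs}. Section \ref{proj} shows that on projective spaces $d_1$ is independent of the dimension. Section \ref{examples} contains the examples and the proof of Theorem \ref{sharp}.

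\section{Summary of notation}

Degrees are taken in a fixed projective embedding of $V$, with hyperplane class $H$. The largest degree of a class in $\Delta$ is $\kappa$. Since $V$ is simply connected, $\Pic V=\NS(V)$, and effective divisors of bounded degree lie in finitely many linear systems. The letter $c$ denotes positive constants depending only on $(V,H,\Delta)$. Its value may change from line to line.

\smallskip
In Section \ref{proofs}, $f$ is a primitive pencil of degree $d$ with $k\ge3$ given $\Delta$-members $D_1,\dots,D_k$, whose equations are $s_1,\dots,s_k$. A \emph{component} is an irreducible component $C$ of one of them. Its equation is $s_C$, and its \emph{weight} $a(C)$ is its multiplicity in that member.

\smallskip
The weight of an ordered tuple of components is the product of the weights. The weight of a set of components, or of tuples, is the sum of the weights. All components together have weight at most $kd$. We write $w_j(x)$ for the weight of the components of $D_j$ through $x$, and $w(x)=\sum_jw_j(x)$.

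\smallskip
A tuple is \emph{mixed} if its entries do not all belong to one member. It is \emph{transversal at $x$} if its entries pass through $x$, are smooth there, and have independent conormal lines.

\smallskip
The pair $(k,m)$ is always one of $(3,5)$, $(4,4)$, $(5,3)$, $(7,2)$. Thus $m=n(k-1)+1$.

\section{Proof of the main theorem}\label{proofs}

\subsection{Components through a base point}

We begin with a variant of isotropic position which allows unstable configurations.

\begin{lemma}\label{scaling}
Let $v_i$ be finitely many non-zero vectors spanning $\CC^m$, with weights $a_i>0$. Let $\lambda\in\RR_{\ge0}^m$ satisfy $\sum\lambda_j=\sum a_i$. Suppose that the $v_i$ lying in any subspace $U$ have total weight at most $\lambda_1+\dots+\lambda_{\dim U}$. Then for every $\gamma>|\lambda|$ there is a Hermitian inner product for which
$$\tr\Big(\sum a_i\pi_i\Big)^2\le\gamma^2,$$
where $\pi_i$ is the orthogonal projection onto $\CC v_i$.
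\end{lemma}

\begin{proof}
For a positive definite matrix $P$ with eigenvalues $e^{t_1}\le\dots\le e^{t_m}$, put $\Phi(P)=\sum a_i\log(v_i^*Pv_i)$. Let $u_j$ be a vector of least $P$-norm among the $v_i$ outside the span of $u_1,\dots,u_{j-1}$. The numbers $\tau_j=\log(u_j^*Pu_j)$ are non-decreasing. The hypothesis and summation by parts give $\Phi(P)\ge\sum\lambda_j\tau_j$.

Only finitely many bases $(u_j)$ occur. The min-max principle, applied to the span of $u_1,\dots,u_j$, therefore gives $t_j\le\tau_j+O(1)$ uniformly in $P$. Hence $\Phi(P)\ge-|\lambda|\,|t|-O(1)$, and $\Phi(P)+\gamma|t|$ attains a minimum.

Now $|t|$ is the distance from $P$ to the identity in the invariant Riemannian metric $\tr(P^{-1}dP)^2$. So at the minimum the gradient of $\Phi$ has norm at most $\gamma$. The derivative of $\Phi(P^{1/2}e^{sX}P^{1/2})$ at $s=0$ is $\tr(X\sum a_i\pi_i')$, where $\pi_i'$ is the standard projection onto $\CC P^{1/2}v_i$. Thus the inner product given by $P$ is as required.
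\end{proof}

Until the end of Subsection \ref{counting}, assume $\dim V\ge m$, and let $Y$ be a general linear section of $V$ of dimension $m$. By Bertini's theorem the components restrict to distinct prime divisors of $Y$, and $f$ restricts to a primitive pencil. We keep the same letters for the restrictions.

Let $B$ run through the irreducible components of the base locus on $Y$. They have codimension two, and $i_B$ denotes the intersection multiplicity along $B$. The numbers
$$i(B)=i_B(D_j,D_l)\quad(j\ne l),\qquad e(C,B)=i_B(C,D_l)\quad(C\not\subset D_l)$$
do not depend on $j$ and $l$, because any two members span the pencil. For every $j$,
\begin{equation}\label{sume}
\sum_{C\subset D_j}a(C)e(C,B)=i(B).
\end{equation}
If $(C,C')$ is mixed, then $C\cap C'$ is a union of some of the $B$, and $\sum_Bi_B(C,C')\le c$.

Call a mixed pair of components through $x$ \emph{bad at $x$} if it is not transversal at $x$. For $B\ni x$, let $b(x,B)$ be the weight of the pairs that are bad at $x$ and whose two entries contain $B$. For $C\ni x$, let $b'(x,C)$ be the weight of the $C'$ such that $(C,C')$ is bad at $x$. For a base point $x$ put
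$$
\Err(x)=\frac{1}{w(x)^2}\sum_{B\ni x}b(x,B),\qquad
\Err(x,C)=\frac{1}{w(x)}\Big(b'(x,C)+\sum_{B\ni x}e(C,B)\frac{b(x,B)}{i(B)}\Big).
$$

\begin{lemma}\label{local}
Let $m\ge3$. There is $c_1=c_1(V,H,\Delta)>0$ such that, whenever $(C_1,\dots,C_m)$ is transversal at a base point $x\in Y$,
$$\Err(x)+\sum_{i=1}^m\Err(x,C_i)\ge c_1.$$
\end{lemma}

\begin{proof}
Otherwise there is a sequence of such data for which the left side is at most $\eta^2$, with $\eta\to0$. The symbol $o(\cdot)$ refers to this sequence and is uniform in $B$ and $U$ below. All $B$ pass through $x$, and we omit $x$ from $w$, $w_j$ and $b$.

\emph{Step 1: the members have equal weights.} If $x\in C\subset D_h$ and $j\ne h$, then
\begin{equation}\label{onC}
w_j\le\sum_Be(C,B)\le\min\{cw_j,\ w_j+cb'(x,C)\}.
\end{equation}
Since $k\ge3$, the ratio of any two of the $w_j$ is bounded.

For a subspace $U\subset T_x^*Y$, let $W_j(U)$ be the weight of the components of $D_j$ that are smooth at $x$ with conormal line in $U$. Put $W(U)=\sum_jW_j(U)$. Let $n_j(B)$ be the weight of the components of $D_j$ that contain $B$ and are smooth at $x$. For $j\ne l$, let $g_{jl}(B)$ be the weight of the pairs from $D_j$ and $D_l$ that contain $B$ and are transversal at $x$. A mixed transversal pair contains exactly one $B$ through $x$, with multiplicity one. Hence
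\begin{equation}\label{gjl}
i(B)-cb(B)\le g_{jl}(B)\le n_j(B)n_l(B)\le i(B).
\end{equation}
With $I=\sum_Bi(B)$, we obtain
$$I-o(w^2)\le W_j(T_x^*Y)W_l(T_x^*Y)\le w_jw_l\le I\qquad(j\ne l).$$
Divide all weights by $\sqrt I$, and rescale $e$, $i$, $b$, $b'$ accordingly. This does not change $\Err$. Now $I=1$, and both $w_j$ and $W_j(T_x^*Y)$ equal $1+o(1)$.

Call $B$ \emph{good} if $b(B)\le\eta\,i(B)$. By assumption,
\begin{equation}\label{errors}
\sum_Bb(B)=o(1),\qquad \sum_{B\text{ not good}}i(B)=o(1),\qquad\sum_{B\text{ not good}}e(C_i,B)=o(1).
\end{equation}
If $B$ is good, \eqref{gjl} shows that $B$ is smooth at $x$ and that $n_j(B)=(1+o(1))\sqrt{i(B)}$ for all $j$. When $B$ is smooth at $x$, we write $N_B\subset T_x^*Y$ for its conormal plane.

\emph{Step 2: a lower bound valid for every inner product on $T_x^*Y$.} Let $\pi_C$ be the orthogonal projection onto the conormal line of $C$. Put $A_j=\sum a(C)\pi_C$, summed over the components of $D_j$ smooth at $x$, and put $A=\sum A_j$. Let $A_{j,B}$ be the part of $A_j$ given by the components containing $B$. For good $B$ the operator $\sum_jA_{j,B}$ has image in the plane $N_B$. Therefore
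$$
\sum_{j\ne l}\tr(A_{j,B}A_{l,B})\ge\frac12\Big(\sum_jn_j(B)\Big)^2-\sum_jn_j(B)^2=\Big(\frac{k(k-2)}2+o(1)\Big)i(B).
$$
Sum over the good $B$. Each transversal pair is counted at most once. Since $0\le\tr(\pi_C\pi_{C'})\le1$, the bad pairs contribute $o(1)$ by \eqref{errors}. So $\sum_{j\ne l}\tr(A_jA_l)\ge k(k-2)/2-o(1)$. On the other hand, $\sum_j\tr A_j^2\ge\frac1k\tr A^2$. It follows that
\begin{equation}\label{lower}
\tr A^2\ge\frac{k^2(k-2)}{2(k-1)}-o(1).
\end{equation}

\emph{Step 3: proper subspaces have small weight.} We claim that
\begin{equation}\label{stable}
W(U)\le1+o(1)\ \text{ if }\dim U=1,\qquad W(U)\le\frac k{k-1}+o(1)\ \text{ if }\dim U<m.
\end{equation}
The conormal lines of a transversal pair containing $B$ span $N_B$. So \eqref{gjl} and \eqref{errors} give
\begin{equation}\label{products}
W_j(U)W_l(U)=\sum_{N_B\subset U}i(B)+o(1)\qquad(j\ne l).
\end{equation}
If $U$ is a line, the sum is empty. Then all but one of the $W_j(U)$ are $o(1)$, which proves the first claim.

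If $\dim U<m$, one of $C_1,\dots,C_m$ has its conormal line outside $U$. Call it $C$, with $C\subset D_h$. Let $B\subset C$ be good, and let $u_j(B)$ be the part of $n_j(B)$ coming from conormal lines in $U$. Since $\dim(N_B\cap U)\le1$, the components counted here are mutually tangent at $x$. Thus $u_j(B)u_l(B)\le\eta\,i(B)$ for $j\ne l$, and
$$\sum_ju_j(B)\le(1+o(1))\sqrt{i(B)}\le(1+o(1))\,e(C,B).$$
Each component of $D_j$ through $x$, for $j\ne h$, contains some $B\subset C$. Those containing a given such $B$ have weight at most $e(C,B)$. Summing over $B$ and using \eqref{onC} and \eqref{errors}, we get
\begin{equation}\label{others}
\sum_{j\ne h}W_j(U)\le1+o(1).
\end{equation}
Take any subsequence, and any choice of proper subspaces $U$, for which $h$ is constant and the $W_j(U)$ converge. By \eqref{products}, all products of two of the limits are equal. If these products vanish, at most one limit is non-zero, and it is at most $1$. If they do not, the limits are equal, and by \eqref{others} they are at most $1/(k-1)$. This proves \eqref{stable}.

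\emph{Step 4.} By \eqref{stable}, Lemma \ref{scaling} applies to the conormal lines with the following $\lambda$, after changing $\lambda_1$ and $\lambda_m$ by $o(1)$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
(k,m)&\lambda&|\lambda|^2&k^2(k-2)/(2k-2)\\ \hline
(3,5)&(1,\frac12,\frac12,\frac12,\frac12)&2&9/4\\
(4,4)&(1,1,1,1)&4&16/3\\
(5,3)&(\frac53,\frac53,\frac53)&25/3&75/8
\end{array}
$$
In each row the third entry is smaller than the fourth. This contradicts \eqref{lower}.
\end{proof}

\subsection{The number of transversal intersections}\label{counting}

\begin{prop}\label{keyprop}
Let $0<\eps<1$ and let $V^\circ\subset V$ be a dense Zariski open set. Suppose that:
\begin{enumerate}[{\rm (a)}]
\item $w(x)\le\eps d$ for all $x\in V^\circ$;
\item the mixed pairs $(C,C')$ for which the scheme $C\cap C'\cap V^\circ$ is not reduced have weight at most $\eps d^2$.
\end{enumerate}
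Then the mixed $m$-tuples that are transversal at some point of $V^\circ$ have weight at most $c\eps d^m$. The constant $c$ does not depend on $\eps$ or $V^\circ$.
\end{prop}

\begin{proof}
Put $Y^\circ=Y\cap V^\circ$. Since $Y$ is general, (a) and (b) hold on $Y^\circ$, and each tuple to be counted is transversal at a point of $Y^\circ$. This is a base point, because the tuple is mixed.

\emph{The case $m\ge3$.} Let $Z\subset Y$ be irreducible of dimension $s$, and let $s\le l\le m$. For a base point $x\in Z$, let $Q_l(Z,x)$ be the weight of the $l$-tuples for which $x$ is an isolated point of $Z\cap C_1\cap\dots\cap C_l$. Then
\begin{equation}\label{bezout}
\sum_x\frac{Q_l(Z,x)}{w(x)^{l-s}}\le c\,(\deg Z)\,d^s.
\end{equation}
Indeed, such a tuple gives a chain $Z=Z_0\supset\dots\supset Z_s=\{x\}$, where $Z_i$ is an irreducible component of the intersection of $Z_{i-1}$ with an entry not containing $Z_{i-1}$. The $s$ entries used can be chosen with total weight at most $(kd)^s$. For each choice, B\'ezout's theorem leaves at most $c\deg Z$ possibilities for $x$. The other $l-s$ entries pass through $x$, so they contribute at most $w(x)^{l-s}$.

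Define a finitely supported measure on $B\cap Y^\circ$ by
$$\sigma_B(x)=\frac{Q_m(B,x)}{w(x)^2}+\frac{Q_{m-1}(B,x)}{w(x)}.$$
Since $\deg B\le c$, its total mass is at most $cd^{m-2}$. If $Z\subsetneq B$ is irreducible, then $Q_l(B,x)\le Q_l(Z,x)$ for $x\in Z$. So (a) and \eqref{bezout} give $\sigma_B(Z)\le c\eps(\deg Z)d^{m-2}$.

Let $(C,C')$ be a mixed pair with $C\cap C'\cap Y^\circ$ reduced, and let $B\subset C\cap C'$ meet $Y^\circ$. The points of $B$ at which the pair is bad form a proper closed subset of $B$. Its irreducible components have total degree at most $c$, since $(Y,C,C')$ varies in a bounded family. Treating the remaining pairs by (b), we find
$$S:=\sum_B\sum_{x\in B\cap Y^\circ}\sigma_B(x)\,b(x,B)\le c\,d^2\cdot\eps d^{m-2}+c\,\eps d^2\cdot d^{m-2}\le c\eps d^m.$$

Now sum the inequality of Lemma \ref{local}, with weights, over all $x\in Y^\circ$ and all mixed tuples transversal at $x$. The tuples transversal at $x$ have weight at most $Q_m(B,x)$ for each $B\ni x$. Hence the terms $\Err(x)$ contribute at most $S$.

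If $C_1$ is fixed and $x\in B\subset C_1$, the completions of $C_1$ to a tuple transversal at $x$ have weight at most $Q_{m-1}(B,x)$. Every bad pair $(C_1,C')$ contains such a $B$. So the first term of $\Err(x,C_1)$ contributes at most $S$. By \eqref{sume}, the second contributes at most $kS$. The same holds for the other entries. The weight to be estimated is therefore at most $(1+m(k+1))S/c_1$.

\emph{The case $(k,m)=(7,2)$.} Resolve the base points by blow-ups $X\to Y$. Let $m_p\ge1$ be the multiplicities of the general member at the successive centres, and put $M=\sum m_p$. Let $g$ be the genus of the general fibre of $X\to\PP^1$, and let $\chi$ denote the topological Euler characteristic. Then
$$2g-2=K_Y\cdot D_1+M\ge M-cd,\qquad \chi(X)\le c+M.$$

Let $Z$ be the reduced fibre corresponding to a $\Delta$-member, and let $g'$ be the sum of the geometric genera of its irreducible components. Exceptional curves are rational, so $g'\le cd$. Comparing $Z$ with its normalization gives $b_1(Z)\le h^1(\mathcal O_Z)+g'$. Also $h^1(\mathcal O_Z)\le g$, because $h^1(\mathcal O)=g$ on every scheme-theoretic fibre. Hence $\chi(Z)-(2-2g)\ge g-cd$.

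For every other fibre this difference is non-negative, and the sum of all the differences is $\chi(X)-(4-4g)$ \cite[III.11]{BHPV}. Therefore
$$c+M\ge4-4g+7(g-cd)\ge\tfrac32M-cd,$$
and so $M\le cd$.

At a base point $x\in Y^\circ$, all members but at most one have multiplicity $m_x$. By (a), the mixed pairs through $x$ have weight $\sum_{j\ne l}w_j(x)w_l(x)\le k^2m_x\eps d$. The sum over $x$ is at most $k^2M\eps d\le c\eps d^2$.
\end{proof}

\subsection{Limiting families of components}

Fix $(k,m)$ and a sequence $f_\nu$ of primitive pencils on $V$, each with $k$ given $\Delta$-members, whose degrees $d_\nu$ tend to infinity. Fix a non-principal ultrafilter on the indices. From now on, limits, the symbol $o(\cdot)$ and the words ``almost all $\nu$'' refer to it. We often omit $\nu$.

Let $K$ be the corresponding ultrapower of $\CC$. It is an algebraically closed field. A point, constructible set, rational function or vector field over $K$ is represented by a sequence of such complex objects, given by formulas of bounded degree. By \L o\'s's theorem, a first-order statement about these objects holds over $K$ exactly when it holds for almost all $\nu$.

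Let $P$ be the disjoint union of the linear systems $|\delta|$, $\delta\in\Delta$, taken over $K$. For a constructible set $Z\subset P$ put
$$\mu_j(Z)=\lim\frac1{d_\nu}\sum_{C\subset D_{j,\nu},\ C\in Z_\nu}a(C).$$
This is a finitely additive measure of total mass at most $1$. For an irreducible closed $T\subset P$, let $\mu_j[T]$ be the infimum of $\mu_j$ on the dense open subsets of $T$. Then
\begin{equation}\label{atomic}
\mu_j(Z)=\sum_{T\subset Z}\mu_j[T]\qquad\text{for closed }Z.
\end{equation}
This follows by Noetherian induction (compare \cite{Gi}). Both sides satisfy inclusion-exclusion, and for irreducible $Z$ one has $\mu_j(Z)=\mu_j[Z]+\sup\mu_j(Z')$, the supremum being over closed $Z'\subsetneq Z$.

If $\mu_j[T]>0$, we call $T$ an \emph{atom of $D_j$}, of \emph{mass} $\mu_j[T]$. The index $j$ is regarded as part of the atom. An atom is \emph{moving} if $\dim T>0$.

Every dense open subset of an atom contains a point represented by a sequence of components. Such points are therefore Zariski dense in $T$, and the general divisor in $T$ is prime. The universal divisor $I_T\subset T\times V_K$ is flat over $T$ with integral generic fibre, so it is an integral Cartier divisor. If $T$ is moving, $I_T$ dominates $V_K$.

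\begin{lemma}\label{fubini}
Let $T_1,\dots,T_l$ be atoms of $D_{j_1},\dots,D_{j_l}$, and let $O\subset\prod T_i$ be dense and open. The tuples of components of these members that lie in $O_\nu$ have weight at least $\big(\prod\mu_{j_i}[T_i]-o(1)\big)d^l$.
\end{lemma}

\begin{proof}
The projection $O'$ of $O$ to the first $l-1$ factors is dense and open. Choose $y_\nu\in O'_\nu$ so that the components of $D_{j_l}$ in the fibre of $O_\nu$ over $y_\nu$ have the least weight. The fibre of $O$ over the $K$-point $(y_\nu)$ is dense and open in $T_l$. So this least weight is at least $(\mu_{j_l}[T_l]-o(1))d$. Now use induction on $l$.
\end{proof}

\begin{lemma}\label{openset}
For $0<\eps<1$ there are a finite set $\T$ of atoms and a dense open $V^\circ\subset V_K$ such that, for almost all $\nu$:
\begin{enumerate}[{\rm (i)}]
\item the components that lie in no atom from $\T$ of their own member have weight at most $\eps d$;
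\item $V^\circ$ is disjoint from the divisors given by the zero-dimensional atoms in $\T$;
\item conditions {\rm (a)} and {\rm (b)} of Proposition \ref{keyprop} hold.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\T$ so that the other atoms have total mass less than $\eps/2k$. Then \eqref{atomic} gives (i). Choose $V^\circ$ disjoint from one divisor of each $T\in\T$, which gives (ii). Shrink it so that, for each moving $T\in\T$, the map $I_T\to V_K$ is flat over $V^\circ$ with geometrically reduced fibres. This is possible in characteristic zero.

For $x\in V^\circ(K)$, the closed set of divisors through $x$ contains no atom from $\T$. By \eqref{atomic} its total measure is less than $\eps$. Applying this to a sequence of points that maximize $w$ on $V^\circ_\nu$, we get (a).

For $T,T'\in\T$, the part of $I_T\times_{V_K}I_{T'}$ over $V^\circ$ is flat over $V^\circ$ with reduced fibres. It is therefore reduced (possibly empty). So are its fibres $C\cap C'\cap V^\circ$ over a dense open subset of $T\times T'$. Distinct atoms in $\T$ of one member have pairwise disjoint dense open subsets. By Lemma \ref{fubini}, the pairs not covered in this way have weight less than $2k\cdot(\eps/2k)d^2$. This is (b).
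\end{proof}

For a moving atom $T$, let $L_T\subset K(V)$ be generated over $K$ by the ratios of equations of divisors in $T$. Let $L$ be the compositum of all the $L_T$, and let $\rho$ be its transcendence degree over $K$.

\begin{lemma}\label{crossing}
Let $2\le l\le\rho$. There is $\gamma>0$ such that, for every dense open $V^\circ\subset V_K$ and almost all $\nu$, the $l$-tuples transversal at some point of $V^\circ_\nu$ have weight at least $\gamma d^l$. If two different members have moving atoms, the same holds for mixed $l$-tuples.
\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K(V)$, and let $x\in V(\Omega)$ be the generic point. For a moving atom $T$, let $N_T$ be the span of the covectors $ds(x)$ with $[s]\in T(\Omega)$ and $s(x)=0$. It is Galois invariant, hence defined over $K(V)$.

Let $\xi$ be a rational vector field annihilating $N_T$. Take a dense open $U\subset V_K$ on which $\xi$ is regular and the line bundle of $T$ is trivialized. Then $\xi s$ vanishes on the generic fibre of $I_T\to V_K$, hence on the integral divisor $I_T\cap(T\times U)$. So $\xi s/s$ is a regular function on $T\times U$. As $T$ is projective, this function does not depend on $s$. Thus $\xi$ kills $L_T$.

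It follows that $N_T\supset dL_T\ne0$, and that the $N_T$ together span a space of dimension at least $\rho$. Choose $l$ independent covectors of the above form, coming from atoms $T_1,\dots,T_l$, with repetitions allowed. If two members have moving atoms, the exchange lemma lets us arrange that the $T_i$ are not all atoms of one member.

Consider the scheme of all $(C_1,\dots,C_l,y)\in\prod T_i\times V^\circ$ such that the tuple is transversal at $y$. It is non-empty, since it has a point over $x$. It is smooth over $\prod T_i$ by the Jacobian criterion, so its image is dense and open. By Lemma \ref{fubini}, we may take for $\gamma$ half the product of the masses of the $T_i$.
\end{proof}

\begin{lemma}\label{twomembers}
If $\rho\ge2$, then two different members have moving atoms.
\end{lemma}

\begin{proof}
Suppose that only $D_3$ has them. By Lemma \ref{openset}(i), the reduced divisor $R$ underlying $D_1+D_2$ has degree $o(d)$. Let $q$ be its equation, and scale the equations of the members so that $s_1+s_2+s_3=0$.

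Fix $e$ such that $T_V(eH)$ is globally generated. For each $\nu$, choose a section $\xi$ of this bundle that is tangent to no component. Then $p=q\,\xi\log(s_1/s_2)$ is a regular section of $\mathcal O(R+eH)$, and
$$p\,s_1s_2=q\,(s_1\,\xi s_3-s_3\,\xi s_1).$$
Along a component $C$ of $D_3$, the right side vanishes to order exactly $a(C)-1$. Hence $p\ne0$. Since $\deg\operatorname{div}p=o(d)$, the multiple components of $D_3$ have weight $o(d)$. If $a(C)=1$, then $p\,s_2=q\,(\xi s_C)(s_3/s_C)$ on $C$. This gives an inequality of effective cycles
$$(D_3-C)\cdot C\le(\operatorname{div}p)\cdot C+D_2\cdot C.$$

Take $V^\circ$ from Lemma \ref{openset}. The components outside $D_3$ that meet $V^\circ$ have weight at most $\eps d$. So the part of the right side that meets $V^\circ$ has degree at most $c\eps d+o(d)$. This bounds the weight of the other components of $D_3$ meeting $C$ in $V^\circ$. Altogether, the pairs transversal at a point of $V^\circ$ have weight at most $c\eps d^2+o(d^2)$. For small $\eps$ this contradicts Lemma \ref{crossing}.
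\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{pencilsmain}]
Call a ratio of the equations of two distinct linearly equivalent components a \emph{component ratio}. We claim that, for each $(k,m)$, a primitive pencil of large degree with $k$ given $\Delta$-members is algebraic over fewer than $m$ algebraically independent component ratios. If not, take a sequence of counterexamples with $d_\nu\to\infty$ and apply the constructions above.

First, $\rho<m$. Otherwise $\dim V\ge m$, and Lemmas \ref{twomembers} and \ref{crossing} apply. For every $V^\circ$, the mixed $m$-tuples transversal at a point of $V^\circ$ then have weight at least $\gamma d^m$. For the set $V^\circ$ of Lemma \ref{openset}, Proposition \ref{keyprop} bounds this weight by $c\eps d^m$. This is absurd for small $\eps$.

The points represented by components are dense in each atom, so they span its linear span. Hence $L$ has a transcendence basis $\psi_1,\dots,\psi_\rho$ represented by component ratios. These are algebraically independent for almost all $\nu$. Let $\xi$ be a rational vector field on $V_K$ killing the $\psi_i$, and hence killing $L$. We show that $\xi_\nu f_\nu=0$ for almost all $\nu$.

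The poles of $\xi_\nu$ are bounded by an effective divisor $E_\nu$ of bounded degree. Take $\T$ from Lemma \ref{openset} with $\eps=1/2\kappa$. Let $C\not\subset E$ be a component lying in a moving atom $T\in\T$. Any other divisor $C'$ in $T$ gives a local equation $s_C/s_{C'}$ of $C$ at its generic point, and $\xi$ kills this equation. So $\xi$ is tangent to $C$. The remaining components form a reduced divisor $R$ with $\deg R\le d/2+O(1)$.

Scale so that $s_1+s_2+s_3=0$. The poles of both $\xi\log(s_1/s_3)$ and $\xi\log(s_2/s_3)$ are bounded by $E+R$. If $\xi f\ne0$, the quotient of these two functions is $-s_2/s_1$. Then $d\le\deg(E+R)\le d/2+O(1)$, which is false for almost all $\nu$.

Let $\xi$ run through a basis of the vector fields killing the $\psi_i$. We conclude that $df_\nu$ lies in the span of the $d\psi_{i,\nu}$, so $f_\nu$ is algebraic over $\CC(\psi_{1,\nu},\dots,\psi_{\rho,\nu})$. This contradiction proves the claim.

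The claim gives the theorem for $r=2,3,4$, and for $r=5$ by using five of the members. If $r\ge6$, use seven of them. Then $f$ is algebraic over a single component ratio $\psi$. As $f$ is primitive, $\CC(f)$ is algebraically closed in $\CC(V)$, so $\psi\in\CC(f)$. The zero divisor of $\psi$ is thus a sum of members of $f$, and $d\le\kappa$. Taking $d_1\ge\kappa$ excludes this case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $U=V\setminus\D$, and let $\phi\colon\pi_1(U)\to F_r$ be non-degenerate. We first recall why $\phi$ comes from a pencil. Arapura's theorem \cite[Section V]{Ar} describes the set of characters $\chi$ with $H^1(U,\CC_\chi)\ne0$. Each of its positive-dimensional irreducible components through the trivial character is the pull-back of the character group of a smooth curve, under a surjective morphism from $U$ with irreducible general fibre.

The characters pulled back from $F_r$ lie in such a component. Since $V$ is simply connected, the curve is $\PP^1\setminus R$ with $R$ finite, and the morphism is a primitive pencil $f$. The members over $R$ are supported in $\D$.

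Choose a finite set $R'\supset R$ containing the images of the vertical components of $\D$, such that $f|_U$ is a locally trivial fibration over $\PP^1\setminus R'$. The fundamental group of the fibre maps to a finitely generated normal subgroup of $F_r$. All characters of $F_r$ are trivial on this subgroup. So it has infinite index, and by Schreier's theorem it is trivial. Thus $\phi$ induces a surjection $\pi_1(\PP^1\setminus R')\to F_r$. By non-degeneracy, $\D$ has no horizontal components.

For $t\in R'\setminus R$, some component of the member over $t$ is not in $\D$. Hence a non-zero power of the loop around $t$ is killed. As $F_r$ is torsion free, the loop itself is killed, so no component of this member lies in $\D$. Therefore $\D$ is the union of the supports of the members over $R$, and $|R|\ge r+1$.

Suppose that $\deg f>d_1$. By Theorem \ref{pencilsmain}, $r\le5$ and $f$ is algebraic over $\CC(\psi_1,\dots,\psi_n)$, where $n\le n(r)$ and the $\psi_i$ are independent pencils with classes in $\Delta$. The valuation given by a component of $\D$ is non-trivial on $\CC(f)$. Hence it is non-trivial on $\CC(\psi_1,\dots,\psi_n)$. This says that the component does not dominate $(\PP^1)^n$.

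Suppose that $\deg f\le d_1$. Only finitely many linear systems are involved, and in each the divisors that are not prime form a closed subset. A primitive pencil is a line not contained in this subset. So it has at most $M$ non-prime members, with $M$ depending only on $V$ and $d_1$. If $|R|>M$, one of the members over $R$ is prime, and the class of $f$ lies in $\Delta$. If $|R|\le M$, then $\deg\D\le Md_1$.

We may therefore take $d_0=Md_1$ and $M_2=\max\{5,M-1\}$. Reduced divisors of degree at most $d_0$ form finitely many isotopy classes, by Thom's isotopy lemma applied to stratifications of finitely many linear systems.
\end{proof}

\section{Pencils on $\PP^n$}\label{proj}

On projective spaces the constant of Theorem \ref{pencilsmain} depends only on the degrees of the components.

\begin{cor}
For every $\kappa$ there is $d_1(\kappa)$ with the following property. Let $f$ be a primitive pencil of degree greater than $d_1(\kappa)$ on a projective space of any dimension at least $2$. Suppose that $r+1\ge3$ of its members are products of forms of degree at most $\kappa$. Then $r\le5$, and $f$ is an algebraic function of at most $n(r)$ quotients of irreducible factors of equal degree of these members.
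\end{cor}

\begin{proof}
Take the largest of the constants given by Theorem \ref{pencilsmain} for $\PP^2,\dots,\PP^5$. In higher dimension, restrict to a general $\PP^5$. Up to scalars there are only finitely many sets consisting of $f$ and some component ratios. If such a set has transcendence degree $t$, the Jacobian criterion shows that its restriction has transcendence degree $\min\{t,5\}$. Since $n(r)<5$, the conclusion on $\PP^5$ implies the conclusion on the ambient space.
\end{proof}

\section{Completely reducible fibers of pencils on abelian varieties}\label{examples}

We construct, for $(k,n)=(3,4)$, $(6,2)$ and $(4,3)$, the following data:
\begin{enumerate}[(1)]
\item an elliptic curve $E$ and a pencil $\varphi$ on $A=E^n$;
\item $k$ members of $\varphi$ that are unions of fibres of non-zero homomorphisms $\alpha\colon A\to E$, such that the differentials $d\alpha$ of the homomorphisms that occur span $H^0(A,\Omega^1)$;
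\item a finite group $G$ of group automorphisms of $A$ fixing the function $\varphi$, such that $A/G$ is rational.
\end{enumerate}
Here $d\alpha$ is the pull-back of a fixed non-zero holomorphic form on $E$. We then compose $\varphi$ with multiplication by $N$, as in the construction of Latt\`es maps, and transfer the result to $V$.

\subsection{Three members in dimension four}
Take any $E$, write $\wp_i=\wp(x_i)$, and let $\varphi$ be the cross-ratio of $\wp_1,\dots,\wp_4$. The members over $0,1,\infty$ correspond to the three terms of
$$(\wp_1-\wp_2)(\wp_3-\wp_4)-(\wp_1-\wp_3)(\wp_2-\wp_4)+(\wp_1-\wp_4)(\wp_2-\wp_3)=0.$$
They are unions of divisors $x_i\pm x_j=0$. Take $G=\{\pm1\}^4$, so that $A/G=(\PP^1)^4$.

\subsection{Six members in dimension two}\label{six}
Let $E$ be the curve $Y^2=X^4-1$, with origin at a ramification point of $X$. Put $\varphi(x,y)=X(x)/X(y)$. The members over $0$ and $\infty$ consist of fibres of the two projections.

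For $\lambda^4=1$, the automorphism $(X,Y)\mapsto(\lambda X,Y)$ of the curve $E$ has the form $y\mapsto uy+t$, where $u$ is a group automorphism. The member $X(x)=\lambda X(y)$ is therefore the union of the two curves $x=\pm(uy+t)$. Take $G=\{\pm1\}^2$, so that $A/G=\PP^1\times\PP^1$.

\subsection{Four members in dimension three}
This example is an elliptic version of the Hesse arrangement. Let $\omega=e^{2\pi i/3}$, $\theta=1-\omega$ and $E=\CC/\ZZ[\omega]$. Consider four triples of homomorphisms $E^3\to E$:
$$\{\theta x,\ \theta y,\ \theta z\},\qquad\{x+\omega^ay+\omega^bz:\ a+b\equiv j\bmod3\}\quad(j=1,2,3).$$
Let $\Theta_0,\dots,\Theta_3$ be the sums of the kernels in these triples. Each $\Theta_j$ is the pull-back of the product principal polarization $\Theta$ under an isogeny $E^3\to E^3$. The matrix $M$ of this isogeny satisfies $M^*M=3\cdot\mathrm{Id}$, so the isogeny has degree $27$.

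\begin{lemma}
The four divisors $\Theta_j$ lie in a pencil.
\end{lemma}

\begin{proof}
We use standard facts on line bundles on abelian varieties \cite{BL}. All twelve homomorphisms vanish on the group
$$Z=\{(x,y,z)\in E[\theta]^3:\ x+y+z=0\},$$
which has order $9$. So $\Theta_j$ comes from a divisor $\Theta_j'$ on $A'=E^3/Z$. This divisor is the pull-back of $\Theta$ under an isogeny $\beta_j\colon A'\to E^3$ of degree $3$. Hence $h^0(\Theta_j')=3$.

The $\Theta'_j$ have the same Hermitian form, and each is invariant under $-\omega$. Their differences are thus points of $\Pic^0(A')$ fixed by $-\omega$. Since $1+\omega$ is a unit, these points are zero. So the four divisors belong to one symmetric line bundle $\mathcal L$. Each is symmetric and has multiplicity $3$ at the origin. Their equations therefore lie in one eigenspace of $-1$ on $H^0(\mathcal L)$.

It remains to see that this eigenspace is proper. The group of translations preserving $\mathcal L$ has order $9$, so it contains some $t$ for which $\beta_0(t)$ is non-zero of odd order. The translate of $\Theta$ by $\beta_0(t)$ is not symmetric. Hence the translate of $\Theta_0'$ by $t$ is a divisor in $|\mathcal L|$ that is not symmetric. The eigenspace thus has dimension at most $2$.
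\end{proof}

Let $\varphi$ be this pencil. Let $G$ be the group of order $54$ generated by the permutations of $x,y,z$ and by the matrices $\operatorname{diag}(\omega^a,\omega^b,\omega^{-a-b})$. It preserves each $\Theta_j$. So it fixes four points of the pencil, and hence it fixes $\varphi$.

To see that $A/G$ is rational, write $E$ as $X^3=Y^2-1$, with $\omega$ acting on $X$. The invariants of the diagonal subgroup are generated by $Y_1,Y_2,Y_3$ and $u=X_1X_2X_3$. The symmetric functions of the $Y_i$ are generated by
$$p=\prod(Y_i-1),\qquad q=\prod(Y_i+1),\qquad s=\sum Y_i.$$
Since $u^3=pq$, the field of $G$-invariants is $\CC(p,s,u)$.

\subsection{Pull-back to an arbitrary variety}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take the example with $n=n(r)$, so that $k\ge r+1$. Since $A/G$ is rational, there is a dominant rational map $V\dashrightarrow A/G$. The function $\varphi\circ[N]$ is $G$-invariant, so it gives a rational function $g_N$ on $V$. Resolving a dominating component of $V\times_{A/G}A$, we obtain a smooth projective variety $\tilde V$ with surjective morphisms $\pi\colon\tilde V\to V$ and $h\colon\tilde V\to A$. The map $\pi$ is generically finite, and
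$$g_N\circ\pi=\varphi\circ[N]\circ h\qquad\text{for all }N.$$
Let $\D_N$ be the union of the supports of the $k$ distinguished members of $g_N$.

(i) The distinguished members of $\varphi\circ[N]$ are unions of fibres of the same homomorphisms $\alpha$, and at least $N^2$ fibres of each $\alpha$ occur. A prime divisor of $\tilde V$ mapping onto a component of $\D_N$ is sent by $h$ into one of these members. It therefore lies in a fibre of one of the finitely many maps $\alpha\circ h$. So the components of $\D_N$ have bounded degree, which gives $\Delta_0$.

Conversely, over each of the $N^2$ fibres of $\alpha$ there is a prime divisor $\tilde C\subset\tilde V$ that $h$ maps onto a divisor. Only finitely many divisors are contracted by $\pi$. Hence, for each $\alpha$, at least $N^2-O(1)$ of these $\tilde C$ map onto components of $\D_N$. At most $\deg\pi$ of them have the same image, so the number of components tends to infinity.

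(ii) Since $V$ is simply connected, Stein factorization expresses $g_N$ as a rational function of a primitive pencil. The divisor $\D_N$ is the union of the supports of $k'\ge k$ members of that pencil. This gives a surjection of $\pi_1(V\setminus\D_N)$ onto $\langle x_1,\dots,x_{k'}\mid x_1\cdots x_{k'}=1\rangle$, taking meridians to conjugates of non-zero powers of the $x_i$. Send $x_1,\dots,x_r$ to a basis $y_1,\dots,y_r$ of $F_r$, and send $x_{r+1},\dots,x_{k'-1}$ to $y_1$. No $x_i$ is killed, so the composite is non-degenerate.

(iii) Suppose that $\D_N$ is composed of pencils $\psi_1,\dots,\psi_l$ from $\Delta$, with $l<n$. The forms $h^*d\alpha$ have generic rank $n$. So for some $\alpha$ the rational form
$$\zeta=\pi^*(d\psi_1\wedge\dots\wedge d\psi_l)\wedge h^*d\alpha$$
is non-zero. It is a section of one of finitely many twists of $\Omega^{l+1}_{\tilde V}$, determined by $\Delta$. Hence the number of prime divisors on which it vanishes is bounded independently of $N$.

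Take one of the divisors $\tilde C$ found in (i) for this $\alpha$, which is not a pole of any $\psi_i\circ\pi$. Its image does not dominate $(\PP^1)^l$, and $\alpha\circ h$ is constant on it. Both factors of $\zeta$ therefore restrict to zero on $\tilde C$. At a general point of $\tilde C$ both are divisible by the conormal covector, so $\zeta$ vanishes along $\tilde C$. There are at least $N^2-O(1)$ such divisors, so $N$ is bounded in terms of $\Delta$.
\end{proof}

\begin{rem}
The value $5$ is optimal under the hypotheses (*) and (**) of \cite{CL} as well. On $V=\PP^1\times\PP^1$, the example of Subsection \ref{six} gives $g_N=\ell(u)/\ell(v)$, where $\ell\circ X=X\circ[N]$. The critical points of $\ell$ are simple, and its critical values are fourth roots of unity. So the members are smooth and transversal at the base points, and elsewhere the six distinguished members have only nodes. The general member is smooth and ample, hence irreducible. Thus $\D_N$ satisfies (*), and its surjection onto $F_5$ satisfies (**). Its components have bidegree at most $(2,2)$.
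\end{rem}

\end{document}
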